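# A short proof of convergence to the dynamical Φ⁴₃ model under a vanishing quintic perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Kusuoka proved that the stochastic heat equation on $\mathbb T^3$ with nonlinearity $-\varepsilon^\alpha u^5$, $5/6<\alpha<1$, and suitable linear and cubic counterterms converges locally in time to the dynamical $\Phi^4_3$ model. We give a short proof of their theorem, with the same counterterms, initial data, norms and localising events. Two pointwise bounds replace the commutator and paralinearisation theorems of paracontrolled calculus. One estimate in space-time Fourier variables constructs all the stochastic products, including those of $\Phi^4_3$ itself. No earlier result on singular SPDEs is used.

## 1. Introduction

**Known results.** The dynamical $\Phi^4_3$ model was constructed by Hairer [H], and by Catellier and Chouk [CC] using paracontrolled calculus [GIP]. The simplest solution theory we know for the cubic equation is that of Jagannath and Perkowski [JP]. It takes its stochastic input from [CC, MWX] and assumes an initial remainder of regularity almost $3/2$. Quintic terms of size $\varepsilon$ are covered by the weak universality theorems [HX, FG, EX].

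Chen and Kusuoka [CK] reached the larger size $\varepsilon^\alpha$, $5/6<\alpha<1$, where the cubic counterterm diverges. Theirs is the only proof we know in this range.

**What is new.** We give a new proof of the main theorem of [CK] (their Theorem 1.2) and of the convergence of enhanced data that it requires (their Theorem 1.1). It rests on two observations.

1. *The errors in the resonant products only need to be bounded functions.* We compare each Littlewood–Paley block of $v$ and $v^2$ pointwise with blocks of explicit fields, where $v$ is the solution minus the linear solution. The errors form one geometric series.
2. *In space-time frequency, each additional Gaussian factor costs $\varepsilon^{-1}$ in variance* (Lemma 5). Every contraction of every product is then governed by one integral. The same bound gives the time regularity.

The following table shows what is removed.

| In [CK] | Here |
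|---|---|
| The $\Phi^4_3$ data are quoted from [CC]. Nine more products take eight lemmas, each with a time-increment estimate. | Proposition 6 treats all twelve products. |
| Trilinear commutator, heat commutator, paralinearisation, renormalised triple products | Lemma 2 |
| Closure of smooth lifts, controlled pairs, rescaled metric | A contraction in a fixed Banach space |
| A regularisation argument to recover the PDE | An algebraic identity |

The proof also allows any real cubic coupling and any quintic coefficient of modulus at most $\varepsilon^\alpha$.

**Credit.** The ansatz (2.3), which is part of the statement, comes from [CC, CK]. Grouping terms by derivatives of the nonlinearity follows [FG]. Pointwise comparison of blocks is the first step in the proof of the commutator lemma in [GIP]; see also [MP]. Trading powers of $\varepsilon$ for regularity goes back to [HQ, HX]. Lemma 4 is the usual Kolmogorov argument, as in [MWX].

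## 2. Statement

### 2.1 Notation and standard tools

Let $\mathbb T^3=(\mathbb R/\mathbb Z)^3$, $\langle k\rangle^2=1+4\pi^2|k|^2$ and $P_t=e^{t(\Delta-1)}$. Put
$$IG(t)=\int_0^tP_{t-s}G(s)\,ds,\qquad \mathcal IG(t)=\int_{-\infty}^tP_{t-s}G(s)\,ds .$$
Let $\Delta_j$, $j\ge-1$, be the Littlewood–Paley blocks, with multipliers $\varphi_j$, and let $\tilde\Delta_j=\sum_{|i-j|\le1}\Delta_i$. The space $\mathcal C^r$ has norm $\|g\|_r=\sup_j2^{jr}\|\Delta_jg\|_{L^\infty}$. For $0<r<1$ it is the Hölder space. We have $gh=g\prec h+g\circ h+h\prec g$, where
$$g\prec h=\sum_j\Delta_{\le j-2}g\,\Delta_jh,\qquad g\circ h=\sum_j\Delta_jg\,\tilde\Delta_jh .$$

We use the following textbook estimates; see [BCD, Chapter 2] and [GIP, Appendix A].

* **(B)** $\|g\prec h\|_r\lesssim\|g\|_{L^\infty}\|h\|_r$. If $r'<0$, then $\|g\prec h\|_{r+r'}\lesssim\|g\|_{r'}\|h\|_r$. If $r+r'>0$, then $\|g\circ h\|_{r+r'}+\|gh\|_{r\wedge r'}\lesssim\|g\|_{r'}\|h\|_r$.
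* **(P)** For $0<t\le1$, $r\le r'$ and $0\le\theta\le1$, we have $\|P_tg\|_{r'}\lesssim t^{-(r'-r)/2}\|g\|_r$ and $\|(P_t-1)g\|_{r-2\theta}\lesssim t^\theta\|g\|_r$.

We also use Bernstein's inequality and Kolmogorov's criterion. For multiple Wiener integrals we use the isometry, the product formula and the equivalence of moments [N, Chapter 1].

### 2.2 The equation

Let $\xi$ be white noise on $\mathbb R\times\mathbb T^3$. Define $\xi_\varepsilon$, $0<\varepsilon\le1$, by multiplying its $k$-th spatial Fourier mode by $f(\varepsilon k)$. Here $f\in C_c^\infty(\mathbb R^3)$ is real and even, with $f(0)=1$.

Fix $\alpha\in(5/6,1)$, a bounded real family $\lambda_\varepsilon\to\lambda_0$, and real numbers $\mu_\varepsilon$ with $|\mu_\varepsilon|\le\varepsilon^\alpha$. The case treated in [CK] is $\lambda_0>0$, $\mu_\varepsilon=\varepsilon^\alpha$. We often drop the subscript $\varepsilon$.

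Let $X=\mathcal I\xi_\varepsilon$, $c=\mathbb EX^2$ and $X^{\diamond n}=H_n(X;c)$, where $H_n(\cdot\,;c)$ is the Hermite polynomial with variance $c$. Put
$$b_n=\mathbb E\big[\mathcal I(X^{\diamond n})\circ X^{\diamond n}\big],\qquad M=9\lambda^2b_2+20\lambda\mu b_3+25\mu^2b_4 .$$
The three terms of $M$ are $9\lambda_\varepsilon^2C^{(2)}_\varepsilon$, $6D_{\varepsilon,\alpha}$ and $9B_{\varepsilon,\alpha}$ in [CK]. With $C_\varepsilon=3\lambda c-15\mu c^2-M$, the equation is
$$\partial_tu=\Delta u-\mu u^5+(10\mu c-\lambda)u^3+C_\varepsilon u+\xi_\varepsilon,\qquad u(0)=X(0)+\psi. \tag{2.1}$$

Let $F_n$ be the $n$-th Taylor coefficient of $\lambda H_3+\mu H_5$ at $X$:
$$\begin{aligned}
F_0&=\lambda X^{\diamond3}+\mu X^{\diamond5},&F_1&=3\lambda X^{\diamond2}+5\mu X^{\diamond4},&F_2&=3\lambda X+10\mu X^{\diamond3},\\
F_3&=\lambda+10\mu X^{\diamond2},&F_4&=5\mu X,&F_5&=\mu .
\end{aligned}$$
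Put $Y=IF_0$ and $u=X+v$, and write $P\psi$ for $t\mapsto P_t\psi$. The mild form of (2.1) is
$$v=P\psi-Y+I\mathcal N(v),\qquad \mathcal N(v)=(1-M)(X+v)-\sum_{n=1}^5F_nv^n. \tag{2.2}$$
As in [CK], define
$$v^\sharp=v-P\psi+Y+I(v\prec F_1). \tag{2.3}$$

### 2.3 Norms and enhanced data

This subsection restates the definitions of [CK]. Fix $\hat T\in(0,1]$ and positive parameters satisfying
$$4\delta'<\delta,\qquad \zeta<\delta',\qquad 2(\zeta+\kappa_0)<3\alpha-\tfrac52-5\delta,$$
$$2-2\alpha+3\delta<2\mathfrak d<\beta<\sigma:=\alpha-\tfrac12-2\delta,\qquad 2-\alpha+2\delta<\gamma<2\alpha-\tfrac12-3\delta .$$
We do not need their further condition $\gamma<\beta+\alpha-\delta$. With $a=2-\alpha+\delta$, these inequalities give
$$1<a<\tfrac76,\qquad 2a-2<2\mathfrak d<\beta<\sigma<\tfrac12,\qquad a-\tfrac12<2\sigma,\qquad a<\gamma<2-a+\sigma. \tag{2.4}$$

For $r\in\{\sigma,\gamma\}$ and $T\le\hat T$, let $\mathcal L^r_T$ be the Banach space of paths on $[0,T]$ with norm
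$$\sum_{\rho\in\{\beta,r\}}\Big(\sup_tt^{\frac{\rho-\beta}2}\|v(t)\|_\rho+\sup_{s<t}s^{\frac{\rho-\beta}2}\frac{\|v(t)-v(s)\|_{\rho-2\mathfrak d}}{(t-s)^{\mathfrak d}}\Big).$$
Time $0$ is included only for $\rho=\beta$. This is the space $\mathcal L_T^{\beta,r}$ of [CK].

The monomials occurring in $F_0,F_1,F_2$ form the sets
$$\mathcal F_0=\{X^{\diamond3},\mu X^{\diamond5}\},\qquad\mathcal F_1=\{X^{\diamond2},\mu X^{\diamond4}\},\qquad\mathcal F_2=\{X,\mu X^{\diamond3}\}.$$
Set $\deg(\mu^iX^{\diamond n})=i\alpha-n/2$ and $\deg\mathcal IU=\deg U+2$. The *enhanced datum* $\mathbb Z_\varepsilon$ consists of the numbers $\lambda,\mu$ and the following fields on $[0,\hat T]$.

* **(a)** The monomials in $\mathcal F_1\cup\mathcal F_2\cup\{\mu X^{\diamond2}\}$.
* **(b)** The fields $\mathcal IU$ for $U\in\mathcal F_0\cup\mathcal F_1\cup\{\mu X^{\diamond2},\mu X^{\diamond3}\}$.
* **(c)** The twelve products $\tau_{mn}=\mathcal IU\circ V-\mu^{i+i'}\Lambda_{mn}$, of degree $\deg\mathcal IU+\deg V$. Here $(U,V)=(\mu^iX^{\diamond m},\mu^{i'}X^{\diamond n})$ lies in $\mathcal F_0\times\mathcal F_1$, $\mathcal F_0\times\mathcal F_2$ or $\mathcal F_1\times\mathcal F_1$.

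The counterterms in (c) are $\Lambda_{nn}=b_n$, $\Lambda_{mn}=(m\vee n)\,b_{m\wedge n}X$ if $|m-n|=1$, and $\Lambda_{mn}=0$ otherwise. Following [CK], we record $\tau_{51},\tau_{52},\tau_{33},\tau_{34},\tau_{44},\tau_{54}$ with the respective factors $\lambda,\lambda,\frac{10}3\lambda,\frac53\lambda,\frac{25}9,\frac53$.

Write $C^\theta\mathcal C^r$ for the $\theta$-Hölder paths in $\mathcal C^r$. For a field $\tau$ put $r=\deg\tau-\delta$. Fields in (a) and (c) are measured in $C^{\delta'}\mathcal C^r$, and fields in (b) in $C^0\mathcal C^r\cap C^{\mathfrak d}\mathcal C^{r-2\mathfrak d}$.

The *finite-time datum* $\mathbb Z^{\rm fin}_\varepsilon$ is obtained by replacing $\mathcal I$ with $I$ in (b) and (c), keeping the counterterms. Its products are measured by
$$\sup_{t>0}t^{\nu_\tau}\|\tau(t)\|_r+\sup_{0<s<t}s^{\nu_\tau}\frac{\|\tau(t)-\tau(s)\|_r}{(t-s)^\zeta},\qquad\nu_\tau=-\tfrac12\deg\tau+\delta+\zeta+\kappa_0. \tag{2.5}$$
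Both data carry the product norm.

### 2.4 The theorems

**Theorem A** ([CK, Theorem 1.1]). *The data $\mathbb Z_\varepsilon$ and $\mathbb Z_\varepsilon^{\rm fin}$ converge in $L^\ell(\Omega)$, for every $\ell<\infty$, to limits $\mathbb Z_0$ and $\mathbb Z_0^{\rm fin}$. Every coordinate containing $\mu$ tends to zero. If $\mu=\varepsilon^\alpha$, then*
$$C_\varepsilon=-15\sigma_f^4\varepsilon^{\alpha-2}+3\lambda_0\sigma_f^2\varepsilon^{-1}+o(\varepsilon^{-1}),\qquad \sigma_f^2=\frac1{8\pi^2}\int_{\mathbb R^3}\frac{f(y)^2}{|y|^2}\,dy .$$

The *renormalised $\Phi^4_3(\lambda_0)$ equation* is, as in [CK], the continuous extension of (2.2)–(2.3) to the datum $\mathbb Z_0^{\rm fin}$. It is written out in (3.4).

**Theorem B** (main theorem; [CK, Theorem 1.2]). *Let $\psi_\varepsilon\to\psi_0$ in probability in $\mathcal C^\beta$, and put*
$$\Omega_{\varepsilon,R}=\big\{\|\mathbb Z_\varepsilon^{\rm fin}\|+\|\mathbb Z_0^{\rm fin}\|+\|\psi_\varepsilon\|_\beta+\|\psi_0\|_\beta\le R\big\}.$$
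*For each $R\ge1$ there are deterministic $K_R<\infty$ and $T_R\in(0,\hat T]$, independent of $\varepsilon$, with the following properties.*

1. *On $\Omega_{\varepsilon,R}$, equation (2.1) and the renormalised $\Phi_3^4(\lambda_0)$ equation have mild solutions $u_\varepsilon=X_\varepsilon+v_\varepsilon$ and $u_0=X_0+v_0$ on $[0,T_R]$, with $v_\varepsilon(0)=\psi_\varepsilon$ and $v_0(0)=\psi_0$. Both satisfy*
$$\|v\|_{\mathcal L^\sigma_{T_R}}\le K_R,\qquad\|v^\sharp\|_{\mathcal L^\gamma_{T_R}}\le1,$$
*and are unique subject to these bounds. Their germs at time $0$ are unique among solutions for which these norms are finite on some interval.*

2. *As $\varepsilon\to0$, in probability,*
$$\mathbf 1_{\Omega_{\varepsilon,R}}\Big(\|u_\varepsilon-u_0\|_{C([0,T_R];\mathcal C^{-1/2-\delta})}+\|v_\varepsilon-v_0\|_{\mathcal L^\sigma_{T_R}}+\|v^\sharp_\varepsilon-v_0^\sharp\|_{\mathcal L^\gamma_{T_R}}\Big)\to0 .$$

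3. $\lim_{R\to\infty}\limsup_{\varepsilon\to0}\mathbb P(\Omega_{\varepsilon,R}^c)=0$.

## 3. The deterministic argument

Implicit constants in this section do not depend on $T\le\hat T$.

### 3.1 Two lemmas

**Lemma 1.** *Let $r\in\{\sigma,\gamma\}$ and $y,\nu\ge0$, with $r+y<2$ and $y+2\nu\le2-\sigma$. Then*
$$\|P\psi\|_{\mathcal L_T^r}\lesssim\|\psi\|_\beta,\qquad\|IG\|_{\mathcal L^r_T}\lesssim T^{\frac{\sigma-\beta}2}\sup_tt^\nu\|G(t)\|_{-y}.$$

*Proof.* The first bound follows from (P). For the second, normalise the supremum to $1$ and let $\rho\in\{\beta,r\}$. By (P),
$$\|IG(t)\|_\rho\lesssim\int_0^t(t-t')^{-\frac{\rho+y}2}(t')^{-\nu}\,dt'\lesssim t^{\frac{\sigma-\rho}2}.$$
Write $IG(t)-IG(s)=(P_{t-s}-1)IG(s)+\int_s^tP_{t-t'}G(t')\,dt'$. By (P) and the same integral, its norm in $\mathcal C^{\rho-2\mathfrak d}$ is
$$\lesssim(t-s)^{\mathfrak d}\big(s^{\frac{\sigma-\rho}2}+t^{\frac{\sigma-\rho}2}\big).$$
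Multiplying by the weights gives the claim. ∎

**Lemma 2.** *For all $j\ge-1$ and $t\le T$,*
$$\|\Delta_jI(v\prec F)(t)-v(t)\,\Delta_jIF(t)\|_{L^\infty}\lesssim2^{-j(2-a+2\mathfrak d)}\|v\|_{\mathcal L^\sigma_T}\sup_s\|F(s)\|_{-a},$$
$$\|\Delta_j(gh)-g\,\Delta_jh-h\,\Delta_jg\|_{L^\infty}\lesssim2^{-2\sigma j}\|g\|_\sigma\|h\|_\sigma .$$
*Also, $\|\Delta_jIF(t)\|_{L^\infty}\lesssim2^{-j(2-a)}\sup_s\|F(s)\|_{-a}$.*

*Proof.* For $j\le1$ each term is bounded separately, so let $j\ge2$. Regard functions as periodic on $\mathbb R^3$. The operator $\Delta_jP_s$ is convolution with a kernel $K_j(s,\cdot)$. After rescaling by $2^j$, its symbol is supported in a fixed annulus, and each derivative is $O(e^{-c_04^js})$ for some $c_0>0$. Hence
$$|K_j(s,y)|\lesssim 2^{3j}e^{-c_04^js}(1+2^j|y|)^{-5}.$$
Integrating in $s$ and $y$ gives the last assertion. Since $K_j(0,\cdot)$ has integral zero, the second expression at $x$ equals
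$$\int K_j(0,y)\big(g(x-y)-g(x)\big)\big(h(x-y)-h(x)\big)\,dy,$$
which gives the second assertion.

For the first, normalise both norms to $1$, fix $(t,x)$ and put $\bar v=v-v(t,x)$. Since $\Delta_j(1\prec F)=\Delta_jF$, the expression at $x$ equals
$$\Delta_jI(\bar v\prec F)(t,x)=\sum_{i=j+O(1)}\int_0^t\!\!\int K_j(s,y)\,\big(\Delta_{\le i-2}\bar v\;\Delta_iF\big)(t-s,x-y)\,dy\,ds .$$
The function $v$ is $\mathfrak d$-Hölder in time and $2\mathfrak d$-Hölder in space. So the bracket is $\lesssim(s^{\mathfrak d}+|y|^{2\mathfrak d}+2^{-2\mathfrak dj})\,2^{aj}$. Integrating against $|K_j|$ gives $2^{-j(2-a+2\mathfrak d)}$. ∎

### 3.2 Rewriting the equation

Let $\varepsilon>0$. Each $F_n$ is then a trigonometric polynomial in space, so the sums over $j$ in this computation are finite. Put $Z=IF_1$ and
$$\Theta_0=Y\circ F_1-MX,\qquad\Theta_1=Z\circ F_1+2\,Y\circ F_2-M .$$

The only products in $\mathcal N(v)$ that (B) does not control uniformly in $\varepsilon$ are $v\circ F_1$ and $v^2\circ F_2$. To treat them, consider
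$$e_j=\Delta_jv+\Delta_jY+v\,\Delta_jZ,\qquad e_j'=\Delta_j(v^2)+2v\,\Delta_jY .$$
Directly from the definition of $\circ$,
$$v\circ F_1+v^2\circ F_2+M(X+v)=\sum_j\big(e_j\tilde\Delta_jF_1+e'_j\tilde\Delta_jF_2\big)-\Theta_0-v\,\Theta_1. \tag{3.1}$$
With $w=v^\sharp$, definition (2.3) gives
$$\begin{aligned}
e_j&=\Delta_j(P\psi+w)-\big[\Delta_jI(v\prec F_1)-v\,\Delta_jZ\big],\\
e_j'&=\big[\Delta_j(v^2)-2v\,\Delta_jv\big]+2v\,e_j-2v^2\Delta_jZ .
\end{aligned} \tag{3.2}$$
The two brackets are the quantities estimated in Lemma 2.

For an arbitrary pair $(v,w)$, we now *define* $e_j,e_j'$ by (3.2). Set $G(v,w)=G_1-G_2$, where
$$\begin{aligned}
G_1&=X+v+\Theta_0+v\,\Theta_1-F_1\prec v-F_2\prec v^2-v^2\prec F_2-\sum_{n=3}^5F_nv^n,\\
G_2&=\sum_j\big(e_j\tilde\Delta_jF_1+e'_j\tilde\Delta_jF_2\big).
\end{aligned} \tag{3.3}$$
By (3.1), $G(v,v^\sharp)=\mathcal N(v)+v\prec F_1$. Thus (2.2)–(2.3) is equivalent to
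$$v=P\psi-Y-I(v\prec F_1)+w,\qquad w=IG(v,w). \tag{3.4}$$

The constant $M$ no longer appears. The system involves only $\psi$ and $\mathbb D=(X,Y,F_1,\dots,F_5,\Theta_0,\Theta_1)$. We consider it for any measurable $\mathbb D$ on $[0,\hat T]$ with $Y(0)=0$ and finite norm
$$\begin{aligned}
\|\mathbb D\|={}&\|Y\|_{\mathcal L^\sigma_{\hat T}}+\sup_t\Big(\|X\|_{-\frac12-\delta}+\|F_1\|_{-a}+\|F_2\|_{\frac12-a}+\sum_{n=3}^5\|F_n\|_{1-a}\Big)\\
&+\sup_{t>0}t^{1-\frac a2}\big(\|\Theta_0\|_{\sigma-a}+\|\Theta_1\|_{2-2a}\big).
\end{aligned}$$

### 3.3 The fixed point

**Proposition 3.** *For each $R$ there are $K$ and $T>0$ such that, whenever $\|\mathbb D\|+\|\psi\|_\beta\le R$, the system (3.4) has exactly one solution with $\|v\|_{\mathcal L_T^\sigma}\le K$ and $\|w\|_{\mathcal L^\gamma_T}\le1$. This solution is a Lipschitz function of such $(\mathbb D,\psi)$. Any two solutions with finite norms and the same data agree near time $0$.*

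*Proof.* Let $(v,w,\psi,\mathbb D)$ range over a bounded set, with $(v,w)\in\mathcal L_T^\sigma\times\mathcal L_T^\gamma$. By (2.4),
$$\|v(t)\|_\beta\lesssim1,\qquad\|v(t)\|_\sigma\lesssim t^{-1/4},\qquad\|P_t\psi+w(t)\|_\gamma\lesssim t^{-3/4}.$$

*The term $G_1$.* We apply (B). The products $v\,\Theta_1$ and $F_nv^n$, $n\ge3$, are defined in $\mathcal C^{2-2a}$ because $\beta>2a-2$. The two paraproducts containing $F_2$ are bounded in $\mathcal C^{1/2-a}$. Also $\|F_1\prec v\|_{\sigma-a}\lesssim t^{-1/4}$. All these regularities, and that of $X$, are at least $\sigma-a$. Since $1-a/2>1/4$,
$$\|G_1(t)\|_{\sigma-a}\lesssim t^{-(1-a/2)} .$$

*The term $G_2$.* Lemma 2 and (3.2) give
$$|e_j|\lesssim t^{-3/4}\,2^{-j\min(\gamma,\,2-a+2\mathfrak d)},\qquad|e_j'|\lesssim t^{-3/4}\,2^{-j\min(2\sigma,\,2-a)} .$$
By (2.4), the first minimum exceeds $a$ and the second exceeds $a-\frac12$. On the other hand, $|\tilde\Delta_jF_1|\lesssim2^{ja}$ and $|\tilde\Delta_jF_2|\lesssim2^{j(a-1/2)}$. So the series converges geometrically, and
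$$\|G_2(t)\|_{L^\infty}\lesssim t^{-3/4}.$$

*Contraction.* Apply Lemma 1 to $G_1$ with $(y,\nu)=(a-\sigma,1-\frac a2)$ and to $G_2$ with $(y,\nu)=(0,\frac34)$. Apply it also to $v\prec F_1$ with $(y,\nu)=(a,0)$ and $r=\sigma$. This gives
$$\|I(v\prec F_1)\|_{\mathcal L^\sigma_T}+\|IG\|_{\mathcal L^\sigma_T}+\|IG\|_{\mathcal L^\gamma_T}\lesssim T^{\frac{\sigma-\beta}2}. \tag{3.5}$$
Each term estimated above is a bounded multilinear expression in $(v,w,\psi,\mathbb D)$. Therefore the three maps in (3.5) also have Lipschitz constants $O(T^{(\sigma-\beta)/2})$ on bounded sets.

Let $K=2+\sup\|P\psi-Y\|_{\mathcal L^\sigma_{\hat T}}$, with the supremum over the data allowed by $R$. For $T$ small, depending only on $R$, the map
$$(v,w)\mapsto\big(P\psi-Y-I(v\prec F_1)+IG(v,w),\ IG(v,w)\big)$$
is a $\frac12$-contraction of $\{\|v\|_{\mathcal L_T^\sigma}\le K,\ \|w\|_{\mathcal L_T^\gamma}\le1\}$. Its fixed points are the solutions of (3.4). The map is Lipschitz in the data, so its fixed point is too.

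Finally, any two solutions lie in a common bounded set. On that set the Lipschitz constant is less than $1$ once $T$ is small, so they agree near time $0$. ∎

## 4. The stochastic argument

Implicit constants in this section do not depend on $\varepsilon$.

### 4.1 Spectral densities

For $p=(\omega,k)\in\mathbb R\times\mathbb Z^3$ put
$$L(p)=\mathrm i\omega+\langle k\rangle^2,\qquad|p|=|L(p)|^{1/2}\ge\langle k\rangle\ge1 .$$
Let $dp$ be $d\omega/2\pi$ times counting measure. We have $|p+q|\le|p|+|q|$, and the set $\{|p|\le R\}$ has measure $O(R^5)$. Hence
$$\int|q|^{s-5}|p-q|^{s'-5}\,dq\lesssim|p|^{s+s'-5}\qquad(s,s'>0,\ s+s'<5). \tag{4.1}$$
To see this, split into $|q|\le|p|/2$, $|p-q|\le|p|/2$, and the remaining region, where $|p-q|\asymp|q|$. We also have
$$\int_{\mathbb R}(|p|+R)^{-y}\,d\omega\lesssim(\langle k\rangle+R)^{2-y}\qquad(y>2,\ R\ge0). \tag{4.2}$$

A kernel $h(p_1,\dots,p_N)$, not necessarily symmetric, defines a stationary field through the multiple Wiener integral in Fourier variables:
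$$[h](t,x)=\int e^{\mathrm i(\omega t+2\pi k\cdot x)}\,h(p_1,\dots,p_N)\,\hat\xi(dp_1)\cdots\hat\xi(dp_N),\qquad(\omega,k)=\textstyle\sum_ip_i .$$
When $h\notin L^2$, this is read block by block. We say that $h$ has *type $(\rho,\kappa)$* if
$$D_h(p):=\int_{p_1+\dots+p_N=p}|h|^2\ \lesssim\ \langle k\rangle^{-2\rho-5}\Big(\frac{\langle k\rangle}{|p|}\Big)^{\kappa}.$$
This condition becomes weaker as $\rho$ or $\kappa$ decreases.

**Lemma 4.** *Let $h$ have type $(\rho,\kappa)$ with $2<\kappa\le4$. Let $0<4\theta<\kappa-2$ and $r+2\theta<\rho$. Then $[h]\in L^\ell(\Omega;C^\theta\mathcal C^r)$ for every $\ell<\infty$, with a bound that depends on $h$ only through $N$ and the constant in its type. If $|h_\varepsilon|\le|h|$ and $h_\varepsilon\to h_0$ pointwise, then $[h_\varepsilon]\to[h_0]$ in this space.*

*Proof.* Choose $r'>r$ and $\theta'>\theta$ satisfying the same inequalities. By (4.2),
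$$\|h\|_*^2:=\int\langle k\rangle^{2r'}|p|^{4\theta'}D_h(p)\,dp\lesssim\sum_k\langle k\rangle^{2(r'+2\theta'-\rho)-3}<\infty .$$
The isometry gives $\|\Delta_j[h](t,x)\|_{L^2(\Omega)}\lesssim2^{-jr'}\|h\|_*$. Time increments gain a factor $|t-s|^{\theta'}$, because $|e^{\mathrm i\omega t}-e^{\mathrm i\omega s}|\lesssim|t-s|^{\theta'}|p|^{2\theta'}$. By equivalence of moments, both bounds hold in $L^\ell(\Omega)$.

Take $\ell$ large. Integrate in $x$, use Bernstein's inequality $\|\Delta_j\phi\|_{L^\infty}\lesssim2^{3j/\ell}\|\Delta_j\phi\|_{L^\ell}$, and sum over $j$. Kolmogorov's criterion then bounds the norm of $[h]$ by a multiple of $\|h\|_*$. Finally, $\|h_\varepsilon-h_0\|_*\to0$ by dominated convergence. ∎

Put $g(p)=f(\varepsilon k)/L(p)$ and $S=|g|^2$. Then $X^{\diamond n}=[g^{\otimes n}]$, and the density $D$ of this kernel is the convolution power $S^{*n}$.

**Lemma 5.** *For $n\ge1$ and real $s$ with $1\le s\le\min(n,4)$,*
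$$S^{*n}(p)\lesssim\varepsilon^{s-n}|p|^{s-5}.$$

*Proof.* For $s=n\le4$, use $S\lesssim|p|^{-4}$ and (4.1).

Now let $n\ge2$ and $p_1+\dots+p_n=p$. Since $\sum_i(p-p_i)=(n-1)p$, some $i$ has $|p-p_i|\ge|p|/n$. Integrating that variable last gives
$$S^{*n}(p)\le n\,\|S\|_{L^1}\sup_{|q|\ge|p|/n}S^{*(n-1)}(q).$$
Moreover $\|S\|_{L^1}=\sum_kf(\varepsilon k)^2/(2\langle k\rangle^2)\lesssim\varepsilon^{-1}$. Induction on $n$ proves the lemma for integer $s$. Geometric means give the other values. ∎

For a monomial $U=\mu^iX^{\diamond n}$ write $\bar n=n-2i\alpha=-2\deg U$. Lemma 5 bounds its density by $|p|^{\bar n-5}$. Among the monomials in (a) and (b), the only one with $\bar n\notin[1,4]$ is $\mu X^{\diamond2}$. Its density is supported in $\langle k\rangle\lesssim\varepsilon^{-1}$, and so is $\lesssim\varepsilon^{2\alpha}|p|^{-3}\lesssim\langle k\rangle^{-2\alpha}|p|^{-3}$.

In (a) we have $\bar n<7/3$, and applying $\mathcal I$ multiplies a density by $|p|^{-4}$. Therefore
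$$\text{fields }\tau\text{ in (a) have type }(\deg\tau,\tfrac73),\qquad\text{fields }\tau\text{ in (b) have type }(\deg\tau,4). \tag{4.3}$$

### 4.2 All the products at once

**Proposition 6.** *For each product $\tau$ in (c) and each small $\eta>0$, the mean of $\tau$ is zero and every chaos component has a kernel of type $(\deg\tau-\eta,\frac73)$, uniformly in $\varepsilon$.*

*Proof.* Let $\tau=\mu^{i+i'}\big(\mathcal I(X^{\diamond m})\circ X^{\diamond n}-\Lambda_{mn}\big)$. Put $\bar m=m-2i\alpha$, $\bar n=n-2i'\alpha$ and $\Sigma=\bar m+\bar n=4-2\deg\tau$. The list (c) gives
$$2\le\bar m<\tfrac{10}3,\qquad1\le\bar n<\tfrac73,\qquad4\le\Sigma<\tfrac{17}3,\qquad\mu^{2(i+i')}\le\varepsilon^{m+n-\Sigma}.$$
The bound to be proved is
$$D(p)\lesssim\langle k\rangle^{\Sigma-9+2\eta}\big(\langle k\rangle/|p|\big)^{7/3}. \tag{4.4}$$

The symbol of $\circ$ is $\Phi(l,l')=\sum_{|j-j'|\le1}\varphi_j(l)\varphi_{j'}(l')\in[0,1]$. The supports of the $\varphi_j$ show that $\Phi(l,-l)=1$ and
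$$\Phi(l,l')\ne0\ \Rightarrow\ \langle l\rangle\gtrsim\langle l+l'\rangle,\qquad\Phi(l,l')\ne1\ \Rightarrow\ \langle l\rangle\lesssim\langle l+l'\rangle. \tag{4.5}$$
We evaluate $\Phi$ on space-time frequencies through their spatial parts.

By the product formula, $\mathcal I(X^{\diamond m})\circ X^{\diamond n}$ is a sum over the number $r\le m\wedge n$ of contractions. The $r$-th term lies in the chaos of order $N=m+n-2r$ and has kernel
$$r!\binom mr\binom nr\,A_r(p',p'')\,g^{\otimes N},\qquad A_r(p',p'')=\int\frac{\Phi(p'+q,\,p''-q)}{L(p'+q)}\,S^{*r}(q)\,dq .$$
Here $p'$ is the sum of the first $m-r$ variables, $p''$ is the sum of the other $n-r$, and $S^{*0}$ is the Dirac mass at $0$. Write $p=p'+p''=(\omega,k)$.

In particular $b_r=r!A_r(0,0)$. So the counterterm $\Lambda_{mn}$ cancels the term with $N=0$. In the term with $N=1$, it replaces $A_r$ by $A_r-A_r(0,0)$.

By (4.5), $|p'+q|\gtrsim\langle k\rangle$ on the support of the integrand. Let $1\le z\le r$ and $0<\vartheta\le2-z$. Then $|L(p'+q)|^{-1}\lesssim\langle k\rangle^{z+\vartheta-2}|p'+q|^{-z-\vartheta}$, so Lemma 5 and (4.1) give
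$$|A_r(p',p'')|\lesssim\varepsilon^{z-r}\langle k\rangle^{z+\vartheta-2}|p'|^{-\vartheta}. \tag{4.6}$$
This also holds, directly, for $z=r=0$. There are three cases.

*Case 1: $N\ge2$ and $\bar n-r\ge1$.* Then $r\le1$. Take $z=r$ and $2\vartheta=\Sigma-r-\frac83$. This is allowed because $0<2\vartheta<3-r\le4-2r$. Apply Lemma 5 to the two groups of variables, with $s=\bar m-r$ and $s=\bar n-r$. The powers of $\varepsilon$ cancel, and (4.1) gives
$$D(p)\lesssim\langle k\rangle^{2r+2\vartheta-4}\int|p'|^{(\frac83-\bar n)-5}\,|p-p'|^{(\bar n-r)-5}\,dp'\lesssim\langle k\rangle^{\Sigma-9}\Big(\frac{\langle k\rangle}{|p|}\Big)^{r+\frac73}.$$

*Case 2: $N\ge2$ and $\bar n-r<1$.* If $r\ge2$, take $(z,s)=(\Sigma/2-1,\,2)$. Otherwise $r=1$ and $V\in\mathcal F_2$, so $\Sigma<14/3$; take $(z,s)=(1,\,\Sigma-2)$. Either way,
$$1\le z\le r,\qquad z<2,\qquad 2\le s\le N,\qquad s<\tfrac83,\qquad 2z+s=\Sigma .$$
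Use (4.6) with $\vartheta=\eta$ and $|p'|\ge1$, and apply Lemma 5 to all $N$ variables together:
$$D(p)\lesssim\varepsilon^{m+n-\Sigma}\cdot\varepsilon^{2z-2r}\langle k\rangle^{2z-4+2\eta}\cdot\varepsilon^{s-N}|p|^{s-5}=\langle k\rangle^{\Sigma-9+2\eta}\Big(\frac{\langle k\rangle}{|p|}\Big)^{5-s}.$$

*Case 3: $N=1$.* Now $(m,n)$ is $(3,2)$, $(3,4)$ or $(5,4)$, so $\Sigma\ge5$. Also $(p',p'')$ is $(p,0)$ or $(0,p)$. Put $z=(\Sigma-1)/2\in[2,\frac73)$, and note that $z\le r$. By Lemma 5,
$$|\mu|^{i+i'}\,|A_r(p',p'')-A_r(0,0)|\lesssim\int|q|^{z-5}\Big|\frac{\Phi(p'+q,p''-q)}{L(p'+q)}-\frac1{L(q)}\Big|\,dq. \tag{4.7}$$
On $|q|\le2|p|$ the integrand is $\lesssim|q|^{z-7}+|p'+q|^{z-7}$. This region contributes $O(|p|^{z-2+\eta})$.

On $|q|>2|p|$ we have $|p'+q|\ge|q|/2$ and $|L(p'+q)-L(q)|\lesssim|p||q|$. There the integrand is
$$\lesssim|p|\,|q|^{z-8}+|q|^{z-7}\,\mathbf 1_{\Phi\ne1}.$$
The first term integrates to $O(|p|^{z-2})$. By (4.5), the second involves only $O(|p|^3)$ spatial frequencies, and by (4.2) each contributes $O(|p|^{z-5})$.

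Thus (4.7) is $O(|p|^{z-2+\eta})$. Squaring and multiplying by $S(p)$ gives $D(p)\lesssim|p|^{\Sigma-9+2\eta}$, where $9-\Sigma-2\eta>\frac73$.

In each case (4.4) follows. ∎

### 4.3 Proof of Theorem A

*Uniform bounds.* Combine (4.3) and Proposition 6 with Lemma 4. For (a) and (c) take $\theta=\delta'$, noting that $\delta'<1/12$ and $2\delta'<\delta$. For (b) take both $\theta=\mathfrak d$ and a small $\theta>0$. This bounds $\mathbb Z_\varepsilon$ in every $L^\ell(\Omega)$, with room to spare in all exponents.

*Coordinates containing $\mu$.* Write $\mu=\varepsilon^{\alpha-\alpha'}\mu'$ with $\alpha'\in(5/6,\alpha)$ close to $\alpha$. Then $|\mu'|\le\varepsilon^{\alpha'}$, so (4.3) and Proposition 6 apply to $(\mu',\alpha')$. The degrees drop by at most $2(\alpha-\alpha')$, which the strict inequalities absorb. Hence these coordinates are $O(\varepsilon^{\alpha-\alpha'})$ in the required norms.

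*Coordinates without $\mu$.* For these we used Lemma 5 only with $s=n$, which needs only $|g(p)|\le\|f\|_{L^\infty}|p|^{-2}$. All integrands were estimated in absolute value. Replacing $|g|$ by this bound therefore gives a majorant of the required type that is independent of $\varepsilon$. Since $g\to1/L$ pointwise, the kernels converge pointwise, by dominated convergence in $q$. In Case 3 this is applied to the difference in (4.7). Lemma 4 now gives convergence.

*Finite time.* We have $IU=\mathcal IU-P\phi$, where $\phi=\mathcal IU(0)\in\mathcal C^r$ and $r=\deg\mathcal IU-\delta$. By (P), the norm of $P\phi$ in (b) is $\lesssim\|\phi\|_r$.

A product $\tau$ changes by $-(P_t\phi)\circ V(t)$. For $r'=r+2(\nu_\tau-\zeta)$ and $s<t$, (P) gives
$$\|P_t\phi\|_{r'}\lesssim t^{\zeta-\nu_\tau}\|\phi\|_r,\qquad\|(P_t-P_s)\phi\|_{r'}\lesssim(t-s)^\zeta s^{-\nu_\tau}\|\phi\|_r .$$
We have $r'+\deg V-\delta=2\kappa_0>0$ and $\zeta<\delta'$. By (B), the correction is a bounded bilinear function of $(\phi,V)$ in the norm (2.5). So $\mathbb Z_\varepsilon^{\rm fin}$ is a fixed continuous polynomial function of $\mathbb Z_\varepsilon$, and Hölder's inequality gives its convergence.

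Some spaces in [CK] are defined as completions of smooth paths. Our fields belong to them, since all the bounds hold with slightly better exponents.

*The constant.* By (4.6) with $z=3/2$, we have $|b_n|\lesssim\varepsilon^{3/2-n}$ for $n=2,3,4$. Hence $|M|\lesssim\varepsilon^{2\alpha-5/2}=o(\varepsilon^{-1})$. In $c=\sum_kf(\varepsilon k)^2/(2\langle k\rangle^2)$, the summand has gradient $O(\langle k\rangle^{-3})$ and is supported in $|k|\lesssim\varepsilon^{-1}$. Comparison with the integral gives $c=\sigma_f^2/\varepsilon+O(\log(2/\varepsilon))$. The expansion of $C_\varepsilon$ follows. ∎

## 5. Proof of Theorem B

Let $\tau_{mn}$ now denote the finite-time products. Expanding $F_0,F_1,F_2$ gives
$$\begin{aligned}
\Theta_0&=3\lambda^2\tau_{32}+3\lambda\tau_{52}+5\lambda\tau_{34}+5\tau_{54},\\
\Theta_1&=9\lambda^2\tau_{22}+15\lambda(\tau_{24}+\tau_{42})+25\tau_{44}+6\lambda^2\tau_{31}+6\lambda\tau_{51}+20\lambda\tau_{33}+20\tau_{53}.
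\end{aligned}$$
Indeed, the counterterms add up to $MX$ in the first line and to $M$ in the second. Each product recorded with a factor $\lambda$ appears here with that factor.

The degrees are at least $2\alpha-\frac52$ in the first line and at least $2\alpha-2$ in the second. So the regularities $\deg\tau-\delta$ exceed $\sigma-a$ and $2-2a$, respectively. All the weights satisfy
$$\nu_\tau\le\tfrac54-\alpha+\delta+\zeta+\kappa_0<\tfrac{\alpha-3\delta}2<1-\tfrac a2 .$$
The norms of $X,Y,F_1,F_2,F_3,F_5$ in $\|\mathbb D\|$ are controlled directly by $\lambda$, $\mu$, (a) and (b). Since $X$ has only frequencies $|k|\lesssim\varepsilon^{-1}$,
$$\|F_4\|_{L^\infty}\lesssim\varepsilon^{\alpha-\frac12-\delta}\|X\|_{-\frac12-\delta}.$$

Define $\mathbb D_0$ from $\mathbb Z_0^{\rm fin}$ by the same formulas, with $F_4=F_5=0$. On $\Omega_{\varepsilon,R}$ we obtain
$$\|\mathbb D_\varepsilon\|+\|\mathbb D_0\|\lesssim_R1,\qquad\|\mathbb D_\varepsilon-\mathbb D_0\|\lesssim_R\|\mathbb Z_\varepsilon^{\rm fin}-\mathbb Z_0^{\rm fin}\|+\varepsilon^{\alpha-\frac12-\delta}.$$
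Proposition 3 gives $K_R$, $T_R$ and assertion 1. For $\varepsilon>0$, the solution of (3.4) solves (2.1) by Section 3.2.

By the Lipschitz bound in Proposition 3, the quantity in assertion 2 is
$$\lesssim_R\|\mathbb Z_\varepsilon^{\rm fin}-\mathbb Z_0^{\rm fin}\|+\|\psi_\varepsilon-\psi_0\|_\beta+\varepsilon^{\alpha-\frac12-\delta}.$$
This tends to zero in probability by Theorem A. The sum of norms defining $\Omega_{\varepsilon,R}$ converges in probability to a finite random variable, which gives assertion 3.

It remains to confirm that (3.4) for $\mathbb D_0$ is the limit equation of [CK], that is, that the continuous extension is unique. Work along a subsequence on which the data converge almost surely. Let $(v,w)$ satisfy the first equation of (3.4) for $\mathbb D_0$. That equation is linear in $v$. By (3.5) and a Neumann series, it has a solution $v^\varepsilon$ on $[0,T_R]$ for $\mathbb D_\varepsilon$ with the same $\psi$ and $w$, and $v^\varepsilon\to v$. Hence
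$$IG_{\mathbb D_0}(v,w)=\lim_{\varepsilon\to0}IG_{\mathbb D_\varepsilon}(v^\varepsilon,w)=\lim_{\varepsilon\to0}I\big(\mathcal N_\varepsilon(v^\varepsilon)+v^\varepsilon\prec F_{1,\varepsilon}\big).$$
The last expression involves only classical products, so every continuous extension agrees with ours.

Finally, $\mathbb D_0$ does not depend on the choice of $\mu_\varepsilon$. Taking $\mu_\varepsilon=0$ and $\lambda_\varepsilon=\lambda_0$ shows that $u_0$ is also the local limit of the solutions of
$$\partial_tu=\Delta u-\lambda_0u^3+(3\lambda_0c-9\lambda_0^2b_2)\,u+\xi_\varepsilon .$$
This is the usual definition of the dynamical $\Phi^4_3(\lambda_0)$ model. ∎
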